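\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Br}{{\rm Br}}
\newcommand{\Can}{{\rm Can}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\colim}{{\rm colim}\,}
\newcommand{\units}{{\mathbb G}_m}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}

\begin{document}
\title[Azumaya corings and flat cohomology]{Azumaya corings and the second
flat cohomology group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caenepeel and Femi\'c proved that the Brauer group of Azumaya corings over a
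commutative ring $R$ is the colimit of the relative Brauer groups, and is
isomorphic to $H^2(R_{\rm fl},\units)$. We give a short proof. An Azumaya coring
determines an exact sequence of three presheaves, and the theorem follows by
mapping this sequence into an injective resolution of $\units$. Apart from the
basic properties of sheaves, the only tool is faithfully flat descent of modules.
\end{abstract}

\maketitle

\section*{Introduction}
Over a field, every class in the second Galois cohomology group of the
multiplicative group is represented by a central simple algebra, namely a crossed
product. Over a commutative ring $R$, Azumaya algebras account only for part of
$H^2(R_{\rm et},\units)$: by Gabber's theorem \cite{Gabber}, they give exactly the
torsion classes. Raeburn and Taylor \cite{RT} reached the other classes using
algebras without unit. Caenepeel and Femi\'c \cite{CF} used corings instead. They
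attach a group $\Br^c(S/R)$ of classes of Azumaya corings to each faithfully flat,
finitely presented $R$-algebra $S$, and they define a Brauer group
$\Br^c_{\rm fl}(R)$ in which $S$ is allowed to vary. Their main result
\cite[Theorem 6.7]{CF} states that
$$\Br^c_{\rm fl}(R)\cong\colim\Br^c(\bullet/R)\cong H^2(R_{\rm fl},\units).$$

The proof in \cite{CF} identifies $\Br^c(S/R)$ with a cohomology group of
Villamayor and Zelinsky \cite{ViZ}, reaches flat cohomology by comparing two long
exact sequences, and then treats Brauer equivalence in a separate series of lemmas.
There are also geometric routes, since an Azumaya coring is the algebraic form of a
bundle gerbe in the sense of Murray \cite{Murray}. One can associate a stack to it
and apply Giraud's classification of gerbes \cite[Ch.~IV]{Giraud}. One can also use
the work of Schr\"oer \cite{Sch2}, who describes the second cohomology group of a
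site as a colimit of groups of bundle gerbes, by means of hypercoverings and
spectral sequences.

The proof in this note works directly with the definition of $H^2$ by an injective
resolution $X^\bullet$ of $\units$. A cochain $y\in X^1(S)$ whose coboundary is
defined over $R$ gives an Azumaya coring $\Cc(y)$. We show that every Azumaya
coring arises in this way, and that it determines the class of $dy$. Both facts come
from one exact sequence of presheaves (Lemma~\ref{le:exact}), whose exactness is
proved by choosing base points in a groupoid. The rest is formal. We need no stacks,
no spectral sequences or long exact cohomology sequences, and no Amitsur cohomology;
in particular we never compare \v Cech and derived functor cohomology. From
\cite{CF} we take only the definitions.

Several of the ideas are borrowed. The coring $\Cc(y)$ is Murray's lifting bundle
gerbe \cite{Murray} for the inclusion $\units\subset X^0$; its underlying torsor
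also appears in \cite[Sec.~3]{Sch1}. The proof of Theorem~\ref{th:class} imitates
Murray's passage from a connection to a curving and its curvature, with $X^\bullet$
in place of the de Rham complex. The treatment of Brauer equivalence in
Theorem~\ref{th:main} is the argument of Murray and Stevenson \cite[Sec.~3]{MS} for
stable isomorphism. Kumjian \cite{Kumjian} classified extensions of \'etale
topological groupoids by derived functors. Finally, it is a known principle that
abelian gerbes correspond to two-step extensions of $\mathbb Z$; see
\cite[1.4]{Deligne} for the underlying dictionary and \cite{Clausen} for a
homotopical version. What we add is the elementary presheaf form of this principle
in Lemma~\ref{le:exact}, and the observation that it suffices for the whole theorem.

All rings are commutative with unit. Algebras, algebra maps and unadorned tensor
products are taken over $R$.

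\section{Flat cohomology and invertible modules}\label{se:1}
\subsection{The flat cohomology groups}
Write $\Aa$ for the category of flat, finitely presented $R$-algebras and all
algebra maps between them. A {\sl covering} of $B\in\Aa$ is a faithfully flat map
$B\to B'$ in $\Aa$. For any map $B\to A$ in $\Aa$, the algebra $A\ot_BB'$ is then a
covering of $A$. The subscripts $1,\dots,n$ will refer to the inclusions of the
factors into an $n$-fold tensor power.

A presheaf is a covariant functor $X$ from $\Aa$ to abelian groups. We write $x_g$
for $X(g)(x)$, or simply $x$ when $g$ is clear. We call $X$ a sheaf if, for each
covering $B\to B'$, it identifies $X(B)$ with
$$\{x\in X(B')~|~x_1=x_2\ {\rm in}\ X(B'\ot_BB')\}.$$
This is the convention of \cite{CF}; if sheaves are also required to preserve finite
products, nothing below changes. We use the following standard facts
\cite[Ch.~I, \S3]{Tamme}. Sheaves form an abelian category with enough injectives,
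in which kernels are computed as for presheaves. A complex of sheaves is exact if and
only if every cycle becomes a boundary over some covering. Sheafification is exact,
so an injective sheaf is also injective as a presheaf.

We fix an injective resolution, with the $X^i$ written additively:
$$0\longrightarrow\units\stackrel{\ell}{\longrightarrow}X^0
\stackrel{d}{\longrightarrow}X^1\stackrel{d}{\longrightarrow}X^2
\stackrel{d}{\longrightarrow}\cdots.$$
By definition,
$$H^2(R_{\rm fl},\units)=\{z\in X^2(R)~|~dz=0\}/dX^1(R).$$

\subsection{Bases of invertible modules}
Take an invertible module $L$ over $B\in\Aa$, and a map $B\to A$ in $\Aa$. A
{\sl basis of $L$ over $A$} is a free generator of the $A$-module $L\ot_BA$. If such
bases exist, then $\units(A)$ permutes them simply transitively. Finitely many
invertible modules always have bases over a common covering, which can be taken to
be a finite product of localizations of $B$.

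We will use faithfully flat descent \cite[Ch.~I, II]{KO}: for a covering $B\to B'$,
the functor $-\ot_BB'$ is an equivalence from $B$-modules to $B'$-modules with a
descent datum, and $L$ is invertible if and only if $L\ot_BB'$ is. The next two
lemmas are familiar consequences.

\begin{lemma}\label{le:glue}
Consider invertible $B$-modules $L_1,\dots,L_n,N$. Suppose that a rule assigns to
bases $p_i$ of $L_i$ over $A$ a basis $\theta(p_1,\dots,p_n)$ of $N$ over $A$,
naturally in the $B$-algebra $A\in\Aa$, and $\units(A)$-equivariantly in each
variable. Then a unique isomorphism $L_1\ot_B\cdots\ot_BL_n\to N$ sends every
$p_1\ot\cdots\ot p_n$ to $\theta(p_1,\dots,p_n)$.
\end{lemma}

\begin{proof}
Over each $A$ for which all the $L_i$ have bases, the rule defines an isomorphism
$\theta_A$, independent of the bases and compatible with base change. Choose a
covering $B'$ of this kind. Both extensions of $\theta_{B'}$ to $B'\ot_BB'$ equal
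$\theta_{B'\ot_BB'}$, so $\theta_{B'}$ descends to a unique isomorphism over $B$.
This isomorphism induces each $\theta_A$, as we can check over $A\ot_BB'$.
\end{proof}

\begin{lemma}\label{le:line}
For every $w\in X^1(B)$ with $dw=0$, there are an invertible $B$-module $L(w)$ and
bijections
$$\{x\in X^0(A)~|~dx=w\}\longrightarrow\{\mbox{bases of $L(w)$ over $A$}\},
\quad x\mapsto\lan x\ran,$$
natural in the $B$-algebra $A\in\Aa$, such that $\lan\ell(u)+x\ran=u\lan x\ran$ for
all $u\in\units(A)$.
\end{lemma}

\begin{proof}
Choose a covering $B'$ and $\xi\in X^0(B')$ with $d\xi=w$. Then
$\xi_2-\xi_1=\ell(v)$ for a unit $v$ of $B'\ot_BB'$, and $v_{12}v_{23}=v_{13}$.
Descent gives an invertible $B$-module $L(w)$ with a basis $e$ over $B'$ such that
$e_2=ve_1$. Put $A'=A\ot_BB'$. Over $A'$, the solutions of $dx=w$ are the elements
$\ell(u)+\xi$, and the bases of $L(w)$ are the elements $ue$, where
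$u\in\units(A')$. Each of these two elements is defined over $A$ precisely when
$u_1=vu_2$ in $A'\ot_AA'$. In that case we put $\lan\ell(u)+\xi\ran=ue$.
\end{proof}

\section{Azumaya corings}\label{se:2}
From now on $S$ and $T$ are coverings of $R$. We regard an $S\ot S$-module $\Cc$ as
an $S$-bimodule. Two algebra maps $a,b:S\to A$ make $A$ into an $S\ot S$-algebra,
and we put
$$\Cc_{ab}=\Cc\ot_{S\ot S}A.$$
We have $\Cc\ot_S\Cc=\Cc_{12}\ot_{S^{\ot3}}\Cc_{23}$. By extension of scalars, a
bimodule map $\Delta:\Cc\to\Cc\ot_S\Cc$ is therefore the same thing as an
$S^{\ot3}$-linear map $\Delta_{123}:\Cc_{13}\to\Cc_{12}\ot_{S^{\ot3}}\Cc_{23}$. For
any $a,b,c:S\to A$, this specializes to
$$\Delta_{abc}:\ \Cc_{ac}\to\Cc_{ab}\ot_A\Cc_{bc}.$$
In the same way, coassociativity of $\Delta$ is the equality of the two resulting
maps from $\Cc_{14}$ to
$\Cc_{12}\ot_{S^{\ot4}}\Cc_{23}\ot_{S^{\ot4}}\Cc_{34}=\Cc\ot_S\Cc\ot_S\Cc$.

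An {\sl Azumaya $S/R$-coring} is a faithfully projective $S\ot S$-module $\Cc$ with a
coassociative $\Delta$ such that $\Delta_{123}$ is bijective. This is condition (1)
of \cite[Theorem 4.3]{CF}, where $\Delta_{123}$ is called $\tilde\Delta$. A counit
exists automatically, as we will see in Section~\ref{se:3}. Isomorphisms are bimodule
isomorphisms that preserve $\Delta$.

For $A\in\Aa$, let $P(a,b)$ be the set of free generators of $\Cc_{ab}$. We multiply
them by the formula
\begin{equation}\label{eq:product}
P(a,b)\times P(b,c)\to P(a,c),\quad pq=\Delta_{abc}^{-1}(p\ot q).
\end{equation}

\begin{lemma}\label{le:dict}
To give an Azumaya $S/R$-coring is to give an invertible $S\ot S$-module together
with products $P(a,b)\times P(b,c)\to P(a,c)$ that are associative, natural in $A$,
and equivariant in each variable. Isomorphisms of Azumaya $S/R$-corings correspond to
natural, equivariant, multiplicative maps of bases.
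\end{lemma}

\begin{proof}
Let $\Cc$ be an Azumaya $S/R$-coring. For maps from $S$ to a field, the dimensions
$r_{ab}=\dim\Cc_{ab}$ are positive and satisfy $r_{ac}=r_{ab}r_{bc}$. Hence
$r_{aa}=1$ and $r_{ab}r_{ba}=1$. So $\Cc$ is invertible, and the products
(\ref{eq:product}) have the stated properties. Conversely, such products define
$\Delta_{123}^{-1}$ by Lemma~\ref{le:glue}, and the uniqueness in that lemma, applied
over $S^{\ot4}$, turns associativity into coassociativity. For the last statement,
apply Lemma~\ref{le:glue} over $S^{\ot2}$, and its uniqueness part over $S^{\ot3}$.
\end{proof}

We recall four constructions of Azumaya corings from \cite{CF}.
\begin{enumerate}
\item For Azumaya $S/R$-corings $\Cc$ and $\Dd$, the module $\Cc\ot_{S\ot S}\Dd$
carries the factorwise comultiplication, so that $(p\ot p')(q\ot q')=pq\ot p'q'$.
\item An algebra map $f:S\to T$ gives the $T/R$-coring
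$f_*\Cc=\Cc\ot_{S\ot S}(T\ot T)$. Here $(f_*\Cc)_{ab}=\Cc_{af,bf}$, with the same
products.
\item For an $S/R$-coring $\Cc$ and a $T/R$-coring $\Dd$, the factorwise
comultiplication makes $\Cc\ot\Dd$ into a $U/R$-coring, where $U=S\ot T$. If $i$ and
$j$ are the inclusions of $S$ and $T$ into $U$, then
\begin{equation}\label{eq:external}
\Cc\ot\Dd\cong i_*\Cc\ot_{U\ot U}j_*\Dd.
\end{equation}
\item For an invertible $S$-module $I$, the coring $\Can(I;S)$ is $I^*\ot I$, with
$\Delta_{123}^{-1}$ given by evaluation on the two middle factors. Thus
$(p^*\ot q)(q^*\ot r)=p^*\ot r$ for bases $p,q,r$ of $I$ over $a,b,c$, where the star
denotes the dual basis. Corings isomorphic to some $\Can(I;S)$ are called
{\sl elementary}. The coring $\Can(S;S)$ is the unit for $\ot_{S\ot S}$, and
$f_*\Can(I;S)\cong\Can(I\ot_ST;T)$.
\end{enumerate}

\section{A classification theorem}\label{se:3}
\subsection{The coring of a cochain}
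Consider the group
$$Y(S)=\{y\in X^1(S)~|~dy\in X^2(R)\}.$$
If $y\in Y(S)$, then $y_2-y_1\in X^1(S\ot S)$ is a cycle, and we can form the
invertible $S\ot S$-module $\Cc(y)=L(y_2-y_1)$. By Lemma~\ref{le:line}, the bases of
$\Cc(y)_{ab}$ are the elements $\lan x\ran$ with $x\in X^0(A)$ and $dx=y_b-y_a$. By
Lemma~\ref{le:dict}, the products
$$\lan x\ran\lan x'\ran=\lan x+x'\ran$$
make $\Cc(y)$ into an Azumaya $S/R$-coring. The bases $\lan0\ran\in P(a,a)$ are
neutral for these products, so $\Cc(y)\to\Cc(y)_{\id,\id}=S\lan0\ran\cong S$ is a
counit.

\begin{lemma}\label{le:formal}
For $y,y'\in Y(S)$ and an algebra map $f:S\to T$, the following hold.
\begin{enumerate}
\item $\Cc(y)\ot_{S\ot S}\Cc(y')\cong\Cc(y+y')$.
\item $f_*\Cc(y)\cong\Cc(y_f)$.
\item If $dy=0$, then $\Can(L(y);S)\cong\Cc(y)$. In particular,
$\Can(S;S)\cong\Cc(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:glue}, the three rules
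$$\lan x\ran\ot\lan x'\ran\mapsto\lan x+x'\ran,\qquad
\lan x\ran\mapsto\lan x\ran,\qquad
\lan x\ran^*\ot\lan x'\ran\mapsto\lan x'-x\ran$$
define isomorphisms of modules. They preserve products of the displayed bases. Such
bases exist over a covering of $S^{\ot3}$, so the isomorphisms preserve
$\Delta_{123}$. Finally $L(0)\cong S$, since $L(0)$ has the basis $\lan0\ran$.
\end{proof}

\subsection{The exact sequence of a coring}
Fix an Azumaya $S/R$-coring $\Cc$. We define two presheaves $E$ and $F$. Let $F(A)$
be the free abelian group with one generator $(a)$ for each algebra map $a:S\to A$.
Let $E(A)$ be the abelian group generated by a homomorphic image $\iota(\units(A))$
of $\units(A)$ and by symbols $[p]$, one for each $a,b:S\to A$ and each
$p\in P(a,b)$, subject to
$$[up]=\iota(u)+[p],\qquad [pq]=[p]+[q].$$
The formulas $\partial\iota(u)=0$ and $\partial[p]=(b)-(a)$ respect these relations,
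and define a map $\partial:E\to F$.

\begin{lemma}\label{le:exact}
The sequence of presheaves
$0\to\units\stackrel{\iota}{\longrightarrow}E
\stackrel{\partial}{\longrightarrow}F$ is exact.
\end{lemma}

\begin{proof}
Exactness is a statement about one $A$ at a time, so our choices need not be natural.
The equality $\Cc_{ac}=\Cc_{ab}\Cc_{bc}$ in the group $\Pic(A)$ shows that
$P(a,b)\neq\emptyset$ is an equivalence relation on the maps $S\to A$. In each class
choose a base point $o$, and for each $a$ in the class choose $t_a\in P(o,a)$. For
$p\in P(a,b)$, define a unit $\chi(p)$ by
\begin{equation}\label{eq:chi}
t_ap=\chi(p)t_b.
\end{equation}
Then $\chi(up)=u\chi(p)$. Also $\chi(pq)=\chi(p)\chi(q)$ for $q\in P(b,c)$, because
$t_apq=\chi(p)t_bq=\chi(p)\chi(q)t_c$. So $\chi$ extends to a homomorphism
$E(A)\to\units(A)$ with $\chi\iota=\id$, and $\iota$ is injective.

Define $h:F(A)\to E(A)$ by $h(a)=[t_a]$. It follows from (\ref{eq:chi}) that
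$[p]=\iota\chi(p)+[t_b]-[t_a]$. Hence $\id=\iota\chi+h\partial$ on $E(A)$, and the
kernel of $\partial$ is the image of $\iota$.
\end{proof}

\begin{corollary}\label{co:exact}
For every injective sheaf $X$, there is an exact sequence, natural in $X$,
$$0\longrightarrow X(R)\longrightarrow X(S)
\stackrel{\partial^*}{\longrightarrow}\Hom(E,X)
\stackrel{\iota^*}{\longrightarrow}\Hom(\units,X)\longrightarrow0,$$
where $(\partial^*x)[p]=x_b-x_a$ for $p\in P(a,b)$.
\end{corollary}

\begin{proof}
Apply the exact functor $\Hom(-,X)$ to Lemma~\ref{le:exact}, and use the Yoneda
isomorphism $\Hom(F,X)\cong X(S)$. It remains to find the kernel of $\partial^*$,
which clearly contains $X(R)$. If $\partial^*x=0$, then $x_1=x_2$ over a covering of
$S\ot S$ on which $\Cc$ has a basis. Hence $x_1=x_2$ in $X(S\ot S)$, and
$x\in X(R)$.
\end{proof}

\begin{theorem}\label{th:class}
Every Azumaya $S/R$-coring $\Cc$ is isomorphic to $\Cc(y)$ for some $y\in Y(S)$. The
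class $\kappa(\Cc)$ of $dy$ in $H^2(R_{\rm fl},\units)$ does not depend on the choice
of $y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:dict} and the definition of $E$, the isomorphisms $\Cc\to\Cc(y)$
are given by $p\mapsto\lan\varphi[p]\ran$, where $\varphi:E\to X^0$ is any map of
presheaves such that
\begin{equation}\label{eq:pair}
\iota^*\varphi=\ell\quad{\rm and}\quad d\varphi=\partial^*y.
\end{equation}
We now apply Corollary~\ref{co:exact} to $X^0$, $X^1$ and $X^2$. There exists
$\varphi$ with $\iota^*\varphi=\ell$. Since $\iota^*(d\varphi)=d\ell=0$, there exists
$y\in X^1(S)$ with $d\varphi=\partial^*y$. Since $\partial^*(dy)=dd\varphi=0$, we have
$dy\in X^2(R)$. Thus $y\in Y(S)$ and $\Cc\cong\Cc(y)$. Moreover $dy$ is a cycle over
$R$, because $X^3(R)\subset X^3(S)$.

Suppose that $(\varphi',y')$ also satisfies (\ref{eq:pair}). Then
$\iota^*(\varphi-\varphi')=0$, so $\varphi-\varphi'=\partial^*x$ with $x\in X^0(S)$.
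The element $w=y-y'-dx$ satisfies $\partial^*w=0$, so it lies in $X^1(R)$. We
conclude that $dy-dy'=dw\in dX^1(R)$.
\end{proof}

\section{The Brauer group}\label{se:4}
An {\sl Azumaya coring over $R$} is a pair consisting of a covering $S$ of $R$ and an
Azumaya $S/R$-coring $\Cc$. Two pairs $(S,\Cc)$ and $(T,\Dd)$ are isomorphic if
$f_*\Cc\cong\Dd$ for some algebra isomorphism $f:S\to T$. Their isomorphism classes
form a commutative monoid under $\ot$. The pairs are {\sl Brauer equivalent} if
$\Cc\ot\Ee_1\cong\Dd\ot\Ee_2$ for some elementary corings $\Ee_1$ and $\Ee_2$ over
$R$, and $\Br^c_{\rm fl}(R)$ is the set of equivalence classes.

For fixed $S$, the isomorphism classes of Azumaya $S/R$-corings form an abelian group
under $\ot_{S\ot S}$: by Lemma~\ref{le:formal} and Theorem~\ref{th:class}, this monoid
is a homomorphic image of $Y(S)$. The relative Brauer group $\Br^c(S/R)$ is its
quotient by the elementary classes. The colimit of these groups is taken along the
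maps $f_*$, over the coverings of $R$, where $S\leq T$ if there is an algebra map
$f:S\to T$. This preorder is directed, since $S,T\leq S\ot T$.

\begin{proposition}\label{pr:kappa}
The invariant $\kappa$ has the following properties.
\begin{enumerate}
\item It is unchanged by $f_*$, and additive for both $\ot_{S\ot S}$ and $\ot$.
\item $\kappa(\Cc)=0$ if and only if $\Cc$ is elementary.
\item Every element of $H^2(R_{\rm fl},\units)$ equals $\kappa(\Cc)$ for some Azumaya
coring $\Cc$ over $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from Lemma~\ref{le:formal} and (\ref{eq:external}).

(2) Suppose that $\Cc\cong\Cc(y)$ and $dy=dw$ with $w\in X^1(R)$. Replacing $y$ by
$y-w$ does not change $y_2-y_1$, so we may assume that $dy=0$. Then $\Cc$ is
elementary by Lemma~\ref{le:formal}(3). Conversely, given an invertible $S$-module
$I$, choose a covering $f:S\to T$ over which $I$ has a basis. Then
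$f_*\Can(I;S)\cong\Can(T;T)\cong\Cc(0)$, and $\kappa(\Can(I;S))=0$ by (1).

(3) A cycle $z\in X^2(R)$ becomes a boundary $dy$ over some covering $S$ of $R$. Then
$y\in Y(S)$, and $\kappa(\Cc(y))$ is the class of $z$.
\end{proof}

\begin{theorem}[Caenepeel and Femi\'c]\label{th:main}
For every commutative ring $R$, the tensor product makes $\Br^c_{\rm fl}(R)$ into an
abelian group, and we have isomorphisms
$$\colim\Br^c(\bullet/R)\stackrel{\cong}{\longrightarrow}\Br^c_{\rm fl}(R)
\stackrel{\cong}{\longrightarrow}H^2(R_{\rm fl},\units).$$
The first sends the class of a coring to its Brauer class, and the second is induced
by $\kappa$. Furthermore, each $\Br^c(S/R)$ maps injectively to $\Br^c_{\rm fl}(R)$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{pr:kappa} throughout. By (1) and (2), Brauer equivalent
corings have the same invariant. Conversely, assume that $\kappa(\Cc)=\kappa(\Dd)$,
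and use (3) to choose $\Cc'$ with $\kappa(\Cc')=-\kappa(\Cc)$. Then $\Cc'\ot\Dd$ and
$\Cc'\ot\Cc$ are elementary, and
$$\Cc\ot(\Cc'\ot\Dd)\cong\Dd\ot(\Cc'\ot\Cc).$$
So the Brauer classes are exactly the fibres of $\kappa$. As $\kappa$ is additive and
surjective, $\Br^c_{\rm fl}(R)$ is a group, isomorphic to $H^2(R_{\rm fl},\units)$.

By (1) and (2), $\kappa$ also identifies each $\Br^c(S/R)$ with a subgroup of
$H^2(R_{\rm fl},\units)$. Under these identifications every $f_*$ becomes an
inclusion; in particular, it does not depend on $f$. The colimit is therefore the
directed union of these subgroups, which is all of $H^2(R_{\rm fl},\units)$ by (3).
\end{proof}

Finite presentation has served only to fix the site. The same proof applies if $\Aa$
is the category of \'etale $R$-algebras, or that of all flat $R$-algebras in a fixed
universe, provided that the corings and the cohomology are both defined with respect
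to $\Aa$.

\end{document}
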